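\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\vr}{\varrho}
\newcommand{\ep}{\varepsilon}
\newcommand{\vu}{\mathbf u}
\newcommand{\vm}{\mathbf m}
\newcommand{\vv}{\mathbf v}
\newcommand{\vz}{\mathbf z}
\newcommand{\vG}{\mathbf G}
\newcommand{\vP}{\mathbf P}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tor}{\mathbb T^d}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\mathbb P}
\newcommand{\St}{\mathbb S}
\newcommand{\Fl}{\mathbb F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
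\newcommand{\ft}{\mathfrak t}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Relative energy and the incompressible--inviscid limit\\ for compressible fluids with general stochastic forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the compressible Navier--Stokes system on the torus with a Lipschitz multiplicative noise, as the Mach number tends to zero and the viscosities tend to arbitrary non-negative limits. We prove a relative energy inequality whose test processes oscillate with the acoustic waves and are driven by a white noise on the acoustic group. It gives strong convergence for general noise and ill-prepared data, as long as the solution of the limit system is regular. In two dimensions with positive limit shear viscosity, this covers all times and all $L^2$ data. The limit system is in general not the stochastic Euler or Navier--Stokes system, even for a fluid starting from rest. We determine exactly the smooth noises for which it is.
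\end{abstract}

\section{Introduction}

The relative energy of Dafermos \cite{Daf} measures the distance from a weak solution of a fluid model to a smooth one. Breit, Feireisl and Hofmanov\'a \cite{BFH} developed this method for the stochastic compressible Navier--Stokes system. With Mach number $\ep$, that system is
\begin{align}
\mathrm d\vr+\Div(\vr\vu)\dd t&=0,\label{eq1}\\
\mathrm d(\vr\vu)+\Big[\Div(\vr\vu\otimes\vu)+\frac1{\ep^2}\nabla p(\vr)\Big]\dd t
&=\Div\St_\ep(\nabla\vu)\dd t+\sum_{k\ge1}\vG_k(x,\vr,\vr\vu)\dd W_k,\label{eq2}\\
\St_\ep(\nabla\vu)&=\mu_\ep\Big(\nabla\vu+\nabla^t\vu-\frac2d\Div\vu\,\mathbb I\Big)+\eta_\ep\Div\vu\,\mathbb I.\label{eq3}
\end{align}
Their relative energy inequality \cite[Theorem 2.6]{BFH} admits test processes that are adapted to the filtration of the solution and driven by the same $W_k$. They deduce convergence to the stochastic Euler system as $\ep,\mu_\ep,\eta_\ep\to0$ \cite[Theorem 5.2]{BFH} under two restrictions: the data are well-prepared, and $\vG_k=\vr\mathbf F_k+\kappa_k\vr\vu$ with constant $\mathbf F_k,\kappa_k$.

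This theory is presented in the monograph \cite{book}. It was extended to measure-valued solutions of the compressible Euler system in \cite{HKS}, again with the stochastic Euler system as target. For fixed viscosities, weak convergence with ill-prepared data was proved in \cite{BFH2} for $\vG_k=\mathbf F_k(x,\vr)+\kappa_k\vr\vu$; nonlinear dependence on the momentum was left open there. Mensah \cite{Men} handled nonlinear noise in the whole space, where acoustic waves disperse. A one-dimensional problem with vanishing noise is studied in \cite{CCY}. We know of no result for general noise on the torus.

We remove both restrictions. On the torus a general noise creates acoustic waves of order one, and these waves enter the noise coefficient. Both the limit equation and the class of test processes must therefore change. The results are as follows.
\begin{itemize}
\item Let $K$ be the compact group generated by the acoustic flow. In the limit, each $W_k$ is replaced by a white noise on $K\times(0,T)$. We prove an asymptotic \emph{relative energy inequality} for all test processes driven by these noises (Theorem \ref{thREI}). It is global in time and needs no moment bounds.
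\item We obtain the \emph{singular limit} for Lipschitz noise, ill-prepared data and all limit viscosities $\mu,\eta\ge0$ (Theorem \ref{thlim}). The convergence is strong and uniform in time while the limit is regular. If $\mu>0$, limit points exist globally and solve the limit system. If moreover $d=2$, the strong convergence is global.
\item For smooth coefficients, the usual incompressible system is the limit for all well-prepared data \emph{if and only if} $\vG_k(x,1,\vm)=\mathbf F_k(x)+\kappa_k\vm$. No acoustic waves appear if and only if also $\Div\mathbf F_k=0$ (Theorem \ref{thrig}). So the statement of \cite[Theorem 5.2]{BFH} is false for general noise.
\end{itemize}

Several ingredients are known. Filtering by the acoustic group is due to Schochet \cite{Sch}; see also \cite{Gal,LM,Dan}. Masmoudi \cite{Mas} combined it with relative energy for the deterministic incompressible--inviscid limit, and our variable $\Xi$ follows his approach. The energy structure of deterministic averaged systems is studied in \cite{JL}. Averaged diffusions under fast unitary flows appear in \cite{FM,KM,HK,LLM}, and writing such a diffusion by means of a white noise goes back to \cite{EM}. Estimating a solution against arbitrary test functions through their residuals is the idea behind the dissipative solutions of Lions \cite{Li1}.

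\section{Mathematical framework and main results}

Let $d\in\{2,3\}$, $T>0$, and $\tor=(\R/2\pi\mathbb Z)^d$ with normalized measure. The parameter $\ep\in(0,1]$ runs through a null sequence, and
\[
0<\mu_\ep\to\mu\ge0,\qquad 0\le\eta_\ep\to\eta\ge0.
\]
We write $\St$ for \eqref{eq3} with coefficients $\mu,\eta$. The pressure $p\in C^1[0,\infty)\cap C^3(0,\infty)$ satisfies
\[
p(0)=0,\qquad p'>0\ \text{on }(0,\infty),\qquad \lim_{\vr\to\infty}p'(\vr)\vr^{1-\gamma}\in(0,\infty).
\]
Here $\gamma>1$, and $\gamma>d/2$ if $\mu>0$. Rescaling $\ep$, we take $p'(1)=1$. The coefficients $\vG_k$ are continuous and
\begin{equation}\label{G}
\vG_k(x,0,0)=0,\quad|\vG_k(x,\vr,\vm)-\vG_k(x,\vr',\vm')|\le\alpha_k(|\vr-\vr'|+|\vm-\vm'|),\quad\sum_k\alpha_k^2<\infty.
\end{equation}
We usually omit the argument $x$.

Let $\cH=L^2(\tor;\R^{1+d})$. The symbols $\|\cdot\|$ and $\la\cdot,\cdot\ra$ denote $L^2$ norms and pairings. Elements of $\cH$ are written $X=(X^0,X^\flat)$, with scalar part $X^0$. Let $E_n\subset\cH$ be the trigonometric polynomials of degree at most $n$ in each variable, $\Pi_n$ the orthogonal projection onto $E_n$, and $J_n$ the Fej\'er mean with range $E_n$. Finally, $\vP$ is the Helmholtz projection onto solenoidal fields and $\vP^\perp=1-\vP$.

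\subsection{Dissipative martingale solutions}

Put $h(\vr)=\int_1^\vr(\vr-z)p'(z)z^{-1}\dd z$ and $\vm=\vr\vu$. Define
\[
X=\Big(\frac{\vr-1}\ep,\vm\Big),\qquad
\Xi=(\xi,\zeta)=\Big(\operatorname{sgn}(\vr-1)\frac{\sqrt{2h(\vr)}}\ep,\frac{\vm}{\sqrt\vr}\Big).
\]
Quotients by powers of $\vr$ are zero on the vacuum set. The total energy is $\frac12\|\Xi\|^2$.

\begin{Definition}\label{def1}
A \emph{dissipative martingale solution} of \eqref{eq1}--\eqref{eq3} consists of a stochastic basis satisfying the usual conditions, independent Brownian motions $W_k$ on it, and progressively measurable $\vr\ge0,\vu,\vm$ such that, almost surely:
\begin{itemize}
\item $\vr\in C_w([0,T];L^\gamma)$, $\vm\in C_w([0,T];L^{2\gamma/(\gamma+1)})$, $\vu\in L^2(0,T;H^1)$, and $\vm=\vr\vu$ for a.a.\ $t$;
\item $\vm(t)=0$ a.e.\ on $\{\vr(t)=0\}$ for all $t$, and $\sup_t\|\Xi(t)\|<\infty$;
\item \eqref{eq1} and \eqref{eq2} hold for all $t$ when tested with smooth functions of $x$;
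\item for a continuous local martingale $M_E$ with $M_E(0)=0$, and for all $t$,
\begin{equation}\label{EI}
\frac12\|\Xi(t)\|^2+\int_0^t\!\!\int\St_\ep(\nabla\vu):\nabla\vu\le\frac12\|\Xi(0)\|^2+\frac12\sum_k\int_0^t\!\!\int\frac{|\vG_k(\vr,\vm)|^2}{\vr}+M_E(t);
\end{equation}
\item if $\mu+\eta>0$, then for every $\chi\in C^1[0,\infty)$ that is constant for large $\vr$, in the same weak sense,
\begin{equation}\label{ren}
\partial_t\chi(\vr)+\Div\vu=-\Div(\chi(\vr)\vu)-\chi_1(\vr)\Div\vu,\qquad\chi_1=\vr\chi'-\chi-1.
\end{equation}
\end{itemize}
\end{Definition}

Equation \eqref{ren} is the renormalized continuity equation. The solutions constructed in \cite{BH,BFH,book} have all these properties. We use no other information about them.

\subsection{The averaged system}

The acoustic operator $LX=-(\Div X^\flat,\nabla X^0)$ is skew-adjoint. The group $e^{\theta L}$ fixes constants and solenoidal fields, and rotates the remaining modes of frequency $j$ by the angle $\theta|j|$. Its strong closure $K$ is thus a closed subgroup of a countable product of circles. Each $g\in K$ is a Fourier multiplier, unitary on every $H^s$, and commutes with $\Pi_n$ and $J_n$. Let $\mathrm dg$ be the Haar probability measure and $g_\ep(t)=e^{tL/\ep}$. Then
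\begin{equation}\label{weyl}
\int_s^tF(g_\ep(r))\dd r\to(t-s)\int_KF\dd g\qquad\text{for }F\in C(K).
\end{equation}
Indeed, it suffices to check characters, and a non-trivial character restricts to $e^{i\omega\theta}$ with $\omega\ne0$.

Set $\Fl(X,Y)=\frac12(X^\flat\otimes Y^\flat+Y^\flat\otimes X^\flat)+\frac12p''(1)X^0Y^0\,\mathbb I$ and $AX=(0,\Div\St(\nabla X^\flat))$. Define
\begin{gather*}
b(V,V',\Phi)=\int_K\int\Fl(gV,gV'):\nabla(g\Phi)^\flat\dd x\dd g,\qquad\la\cB(V),\Phi\ra=b(V,V,\Phi),\\
\bar A=\int_Kg^{-1}Ag\dd g,\qquad\Gamma_k(g,V)=g^{-1}\big(0,\vG_k(1,(gV)^\flat)\big).
\end{gather*}
Explicitly, $\bar AV=(\nu\Delta V^0,\mu\Delta\vP V^\flat+\nu\Delta\vP^\perp V^\flat)$ with $\nu=\mu(1-1/d)+\eta/2$. The map $\Gamma_k$ is continuous on $K\times\cH$ and $\alpha_k$-Lipschitz in $V$, and $\|\Gamma_k(g,0)\|\le\alpha_k$.

Fix an orthonormal basis $(\varphi_j)_{j\ge0}$ of the real space $L^2(K)$, consisting of continuous functions, with $\varphi_0=1$. Let $\beta=(\beta_{kj})$ be independent Brownian motions. They define white noises $\cW_k$ through
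\[
\int_Kf(g)\,\cW_k(\mathrm dg,\mathrm dt)=\sum_j\Big(\int_Kf\varphi_j\dd g\Big)\dd\beta_{kj}.
\]
The \emph{averaged system} is
\begin{equation}\label{AV}
\mathrm dV=\big(\cB(V)+\bar AV\big)\dd t+\sum_k\int_K\Gamma_k(g,V)\,\cW_k(\mathrm dg,\mathrm dt),\qquad V(0)=V_0.
\end{equation}
It is tested with trigonometric polynomials. The datum $V_0$ is an $\cH$-valued random variable independent of $\beta$, and $(\mathfrak G_t)$ is the augmented filtration generated by $V_0$ and $\beta$. We measure regularity and residuals by
\[
[V]=\begin{cases}\int_K\|\nabla gV\|_{L^\infty}\dd g,&\mu=0,\\ \|V\|_{H^1}^{4/(4-d)},&\mu>0,\end{cases}
\qquad
|R|_*=\begin{cases}\|R\|,&\mu=0,\\ \|R\|_{H^{-1}}^2,&\mu>0.\end{cases}
\]

\begin{Definition}
A \emph{regular solution} $(V,\ft)$ is a $(\mathfrak G_t)$-stopping time $\ft\le T$ and a continuous adapted $\cH$-valued process $V=V(\cdot\wedge\ft)$ that solves \eqref{AV} on $[0,\ft]$ and satisfies $\int_0^\ft[V]\dd t<\infty$ a.s.
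\end{Definition}

\subsection{Relative energy inequality}

For each $\ep$, let a dissipative martingale solution be given, with Brownian motions $W_k^\ep$. Our only assumption on the data is
\begin{equation}\label{data}
\Xi_\ep(0)\to V_0\quad\text{in law in }\cH.
\end{equation}
Put $\beta^\ep_{kj}(t)=\int_0^t\varphi_j(g_\ep(s))\dd W^\ep_k$, so that $\beta^\ep_{k0}=W_k^\ep$. These Gaussian processes are independent of $\Xi_\ep(0)$. They are tight by Kolmogorov's criterion, and their covariances converge to those of $\beta$ by \eqref{weyl}. Hence $(\Xi_\ep(0),\beta^\ep)\to(V_0,\beta)$ in law.

We enlarge the $\ep$-th probability space by an independent uniform variable. By Skorokhod's theorem and the transfer theorem \cite[Theorems 4.30 and 6.10]{Kal}, it then carries a copy of $(V_0,\beta)$ such that
\begin{equation}\label{coup}
\|\Xi_\ep(0)-V_0\|\to0,\qquad\sup_t|\beta^\ep_{kj}-\beta_{kj}|\to0\quad\text{in probability, for all }k,j.
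\end{equation}
The solutions and their filtrations are left untouched. We fix any coupling with property \eqref{coup}. Functionals of $(V_0,\beta)$ have laws independent of $\ep$, and we use one symbol for all their copies.

A \emph{test process} is a continuous $(\mathfrak G_t)$-adapted process $Z$ with values in some $E_n$ such that
\[
\mathrm dZ=a\dd t+\sum_k\int_Kf_k(t,g)\,\cW_k(\mathrm dg,\mathrm dt),\qquad\int_0^T\Big(|a|_*+\sum_k\int_K\|f_k\|^2\dd g\Big)\dd t<\infty\ \text{ a.s.},
\]
with $a,f_k$ progressively measurable and $E_n$-valued. The \emph{relative energy} is
\[
\cE_\ep(t\,|\,Z)=\tfrac12\|\Xi_\ep(t)-g_\ep(t)Z(t)\|^2.
\]
If $g_\ep Z=(s,\vz)$, it agrees up to $O(\ep)$ with the functional $\cE(\vr,\vu\,|\,1+\ep s,\vz)$ of \cite{BFH} for the pressure $p/\ep^2$. In general $Z$ is neither adapted to the filtration of the solution nor driven by $W^\ep$.

\begin{Theorem}\label{thREI}
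There is a constant $c$, depending only on $d,p,\mu,\eta$ and $\sum\alpha_k^2$, with the following property. For a test process $Z$, put $R=a-\cB(Z)-\bar AZ$ and
\begin{align*}
I_Z(t)&=c\|V_0-Z(0)\|^2+c\int_0^t\Big(|R|_*+\sum_k\int_K\|f_k-\Gamma_k(g,Z)\|^2\dd g\Big)\dd s,\\
\Lambda_Z(t)&=c\int_0^t\big(1+[Z]+|R|_*\big)\dd s.
\end{align*}
Then, for every $[0,T]$-valued functional $\tau$ of $(V_0,\beta)$ and all $y,\delta,\lambda>0$,
\begin{equation}\label{REI}
\limsup_{\ep\to0}\p\Big(\sup_{t\le\tau}\cE_\ep(t\,|\,Z)>y\Big)\le\frac{\delta e^\lambda}y+\p\big(I_Z(\tau)\ge\delta\big)+\p\big(\Lambda_Z(\tau)\ge\lambda\big).
\end{equation}
\end{Theorem}

\subsection{Applications}

Let $V_\ep=g_\ep^{-1}X_\ep$, regarded as the sequence of its Fourier coefficients, each in $C[0,T]$.

\begin{Theorem}\label{thlim}
Assume \eqref{G}, \eqref{data} and the coupling \eqref{coup}.
\begin{enumerate}
\item[(a)] For every regular solution $(V,\ft)$ of \eqref{AV},
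\begin{equation}\label{conv}
\sup_{t\le\ft}\|\Xi_\ep(t)-e^{tL/\ep}V(t)\|\to0\quad\text{in probability}.
\end{equation}
\item[(b)] If $\mu>0$, the laws of $(V_\ep,\beta^\ep)$ are tight. Every limit is the law of a martingale solution $(V,\beta)$ of \eqref{AV} on $[0,T]$, with $V\in L^\infty(0,T;\cH)\cap L^2(0,T;H^1)$ a.s.
\item[(c)] If $\mu>0$ and $d=2$, then for every $V_0$ there is a regular solution with $\ft=T$. Thus \eqref{conv} holds on all of $[0,T]$.
\end{enumerate}
\end{Theorem}

Regular solutions exist locally in all regimes if the noise is smooth, in the sense that
\begin{equation}\label{Gs}
\sum_k\|\vG_k(\cdot,1,\cdot)\|^2_{C^s(\tor\times\{|\vm|\le\ell\})}<\infty\quad\text{for all }\ell>0.
\end{equation}

\begin{Proposition}\label{prex}
Two regular solutions with the same $V_0$ agree up to the smaller of their stopping times. If \eqref{Gs} holds for an integer $s\ge3$ and $V_0\in H^s$ a.s., there is a regular solution with $\ft>0$ and $\sup_t\|V\|_{H^s}<\infty$ a.s.
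\end{Proposition}

Split $V$ into the incompressible velocity $\vv=\vP V^\flat$ and the acoustic part $w=V-(0,\vv)$. By \eqref{conv}, $\vP(\sqrt{\vr_\ep}\vu_\ep)\to\vv$ in $L^2$, uniformly on $[0,\ft]$, in probability. We show in Section \ref{srig} that
\begin{equation}\label{veq}
\mathrm d\vv=\big(\mu\Delta\vv-\vP\Div(\vv\otimes\vv)\big)\dd t+\sum_k\int_K\vP\vG_k\big(1,\vv+(gw)^\flat\big)\,\cW_k(\mathrm dg,\mathrm dt).
\end{equation}
The target system of \cite{BFH,BFH2}, driven by the limit $\beta_{k0}$ of $W_k^\ep$, is instead
\begin{equation}\label{E}
\mathrm d\vv=\big(\mu\Delta\vv-\vP\Div(\vv\otimes\vv)\big)\dd t+\sum_k\vP\vG_k(1,\vv)\dd\beta_{k0}.
\end{equation}
We call $V_0$ \emph{well-prepared} if $w(0)=0$.

\begin{Theorem}\label{thrig}
Assume \eqref{Gs} for all $s$, and consider smooth deterministic data $V_0$. The following are equivalent:
\begin{enumerate}
\item[(i)] for every well-prepared $V_0$, $\vv$ solves \eqref{E} up to an a.s.\ positive stopping time;
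\item[(ii)] the same holds for every $V_0$;
\item[(iii)] $\vG_k(x,1,\vm)=\mathbf F_k(x)+\kappa_k\vm$ for all $k$, with real constants $\kappa_k$.
\end{enumerate}
Moreover, $w=0$ up to an a.s.\ positive stopping time for every well-prepared $V_0$ if and only if (iii) holds with $\Div\mathbf F_k=0$ for all $k$.
\end{Theorem}

\begin{Remark}
For $\mu=0$ we prove convergence only while $V$ is regular. The averaged system then contains the incompressible Euler system, and beyond a loss of regularity we have only \eqref{REI}. We obtain no rate of convergence.
\end{Remark}

\section{Relative energy inequality}

In this section we prove Theorem \ref{thREI}. We drop the index $\ep$ from $\vr,\vu,\vm,X,\Xi,W_k$. The symbols $O(1)$ and $o(1)$ mean bounded in probability and tending to zero in probability, uniformly in $t$. For time integrands, $F\simeq F'$ means $\int_0^t(F-F')\dd s=o(1)$, and $F\preceq F'$ means $F\le F''\simeq F'$ for some $F''$.

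\subsection{Auxiliary results}

The first lemma is a variant of the stochastic Gronwall lemma; cf.\ \cite{Scheu}.

\begin{Lemma}\label{gron}
Let $\mathcal X\ge0$ be progressively measurable with bounded paths. Let $\Lambda$ be continuous, adapted and non-decreasing, and let $M$ be a continuous local martingale, with $\Lambda(0)=M(0)=0$. Put $I(t)=\mathcal X(t)-\int_0^t\mathcal X\dd\Lambda-M(t)$. For any random variable $\tau\in[0,T]$ and $y,\delta,\lambda>0$,
\[
\p\Big(\sup_{t\le\tau}\mathcal X>y\Big)\le\frac{\delta e^\lambda}y+\p\Big(\sup_{t\le\tau}I\ge\delta\Big)+\p(\Lambda(\tau)\ge\lambda).
\]
\end{Lemma}

\begin{proof}
Let $\theta$ be the d\'ebut of $\{I\ge\delta\}\cup\{\Lambda\ge\lambda\}$, capped at $T$, and let $U=\delta+\int\mathcal X\dd\Lambda+M$. On $[0,\theta)$ we have $0\le\mathcal X\le U$, and
\[
\mathrm d(e^{-\Lambda}U)=e^{-\Lambda}\big((\mathcal X-U)\dd\Lambda+\mathrm dM\big).
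\]
So $e^{-\Lambda}U$, stopped at $\theta$, is a non-negative local supermartingale starting from $\delta$. It exceeds $ye^{-\lambda}$ with probability at most $\delta e^\lambda/y$. Outside the last two events in the statement, $\tau\le\theta$ and $\mathcal X\le e^\lambda e^{-\Lambda}U$ on $[0,\tau]$.
\end{proof}

\begin{Lemma}\label{aver}
If $(Y_\ep)$ is tight in $C([0,T];\R^l)$ and $F\in C(K\times\R^l)$, then $F(g_\ep,Y_\ep)\simeq\int_KF(g,Y_\ep)\dd g$.
\end{Lemma}

\begin{proof}
By tightness we may restrict $Y_\ep$ to a bounded equicontinuous set. Such paths are uniformly close to step functions with a common partition and a common finite set of values. For these, apply \eqref{weyl}.
\end{proof}

\begin{Lemma}
For trigonometric polynomials $D,Z,R$,
\begin{gather}
b(Z,Z,Z)=0,\qquad 2b(D,Z,Z)=-b(Z,Z,D),\label{cyc}\\
|b(D,D,Z)|+|\la R,D\ra|\le-\tfrac12\la\bar AD,D\ra+c(1+[Z]+|R|_*)\|D\|^2+c|R|_*,\label{best}\\
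\la\cB(Z+D)-\cB(Z),D\ra=-b(D,D,Z).\label{mono}
\end{gather}
\end{Lemma}

\begin{proof}
If $F$ is a polynomial on $E_n$, invariance of the Haar measure gives
\begin{equation}\label{zero}
\int_K\partial_\theta F(e^{\theta L}gZ)\big|_{\theta=0}\dd g=0.
\end{equation}
For $Y=(s,\vz)$ we have $\int\Fl(Y,Y):\nabla\vz=\frac12\int(p''(1)s^2-|\vz|^2)\Div\vz$. Along the acoustic flow,
\[
\partial_\theta\int s^3=-3\int s^2\Div\vz,\qquad\partial_\theta\int s|\vz|^2=\int(s^2-|\vz|^2)\Div\vz.
\]
Hence \eqref{zero} gives $b(Z,Z,Z)=0$. Polarization gives the rest of \eqref{cyc}, and \eqref{mono} follows.

If $\mu=0$, then $|b(D,D,Z)|\le c[Z]\|D\|^2$ and $\bar A\le0$, which gives \eqref{best}. If $\mu>0$, then $\|\nabla D\|^2\le-c\la\bar AD,D\ra$, and Ladyzhenskaya's inequality for $gD$ gives
\[
|b(D,D,Z)|\le c\|D\|^{2-d/2}\|D\|_{H^1}^{d/2}\|Z\|_{H^1}.
\]
Now \eqref{best} follows from Young's inequality.
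\end{proof}

\subsection{Uniform bounds}

The function $h$ is comparable to $(\vr-1)^2$ on $[0,2]$ and to $\vr^\gamma$ on $[2,\infty)$. Also $2h=(\vr-1)^2+O(|\vr-1|^3)$ near $1$. Consequently
\begin{equation}\label{pt1}
|\sqrt\vr-1|\le c\ep|\xi|,\qquad|X-\Xi|\le c\ep|\Xi|^2,
\end{equation}
and
\[
\vr\vu\otimes\vu+\frac{p(\vr)-p(1)-(\vr-1)}{\ep^2}\,\mathbb I=\Fl(\Xi,\Xi)+r_\ep\mathbb I,\qquad|r_\ep|\le c\xi^2\min\{1,\ep|\xi|\}.
\]
Separating the cases $|\xi|\ge2|s|$ and $|\xi|<2|s|$, we get
\begin{equation}\label{pt2}
|r_\ep|\le c(\xi-s)^2+c\ep|s|^3\qquad\text{for all }s\in\R.
\end{equation}
We also have, for all $\vz\in\R^d$,
\begin{equation}\label{pt3}
\Big|\frac{\vG_k(\vr,\vm)}{\sqrt\vr}-\vG_k(1,\vz)\Big|\le c\alpha_k\big(|\zeta-\vz|+|\sqrt\vr-1|(1+|\vz|)\big).
\end{equation}
For $\vr\ge1/4$, write the difference as $\vr^{-1/2}(\vG_k(\vr,\sqrt\vr\zeta)-\vG_k(1,\vz))+(\vr^{-1/2}-1)\vG_k(1,\vz)$ and use \eqref{G}. For $\vr<1/4$, bound the two terms by $\alpha_k(1+|\zeta|)$ and $\alpha_k(1+|\vz|)$, and note that $|\sqrt\vr-1|\ge1/2$.

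By \eqref{G}, $\sum_k\int|\vG_k|^2/\vr\le c(1+\|\Xi\|^2)$. Lemma \ref{gron}, applied to the left side of \eqref{EI}, therefore gives
\begin{equation}\label{unif}
\sup_t\|\Xi\|^2+\int_0^T\!\!\int\St_\ep(\nabla\vu):\nabla\vu=O(1).
\end{equation}
Since $L$ is skew-adjoint, the terms of order $1/\ep$ cancel in the equation for $V_\ep$. For $\Phi\in E_n$,
\begin{equation}\label{filt}
\mathrm d\la V_\ep,\Phi\ra=\int\big(\Fl(\Xi,\Xi)+r_\ep\mathbb I-\St_\ep(\nabla\vu)\big):\nabla(g_\ep\Phi)^\flat\dd x\dd t+\sum_k\la\vG_k(\vr,\vm),(g_\ep\Phi)^\flat\ra\dd W_k.
\end{equation}
By \eqref{unif}, the drift is $O(1)$ in $L^2(0,T)$ and the diffusion coefficient is $O(1)$ in $L^\infty(0,T;\ell^2)$. Hence $\Pi_NV_\ep$ is tight in $C([0,T];E_N)$ for each $N$.

If $\mu>0$, high frequencies carry little energy. For the density this is seen by a test function of the type used for pressure estimates in \cite{Li2}.

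\begin{Lemma}\label{high}
Let $\mu>0$. Then $\vu=O(1)$ in $L^2(0,T;H^1)$ and $\vm-\vu=o(1)$ in $L^2(0,T;L^1)$. For each fixed $N$, the function $\Theta_N=\Xi-\Pi_NX$ satisfies
\[
\int_0^T\|\Theta_N\|^2\dd t\le\frac c{N^2}\int_0^T\|\vu\|_{H^1}^2\dd t+o(1).
\]
\end{Lemma}

\begin{proof}
Let $q=2\gamma/(\gamma-1)$. As $\gamma>d/2$, we have $H^1\subset L^{q_1}$ for some $q_1>q$. Since $|\sqrt\vr-1|^{2\gamma}\le ch(\vr)$, we have $\sqrt\vr-1=o(1)$ in $L^{2\gamma}$. By H\"older's inequality,
\[
\|\zeta-\vu\|\le o(1)\|\vu\|_{H^1},\qquad\|\vm-\zeta\|_{L^{q'}}=o(1).
\]
Also $\int\St_\ep(\nabla\vu):\nabla\vu\ge\mu_\ep\|\nabla\vu\|^2$. With \eqref{unif}, this gives $\vu=O(1)$ in $L^2_tH^1$, $\vm=O(1)$ in $L^\infty_tL^{q'}$ and $\vm-\vu=o(1)$ in $L^2_tL^{q'}$. It also gives the required bound for $(1-\Pi_N)\zeta$. As $\Pi_N(X-\Xi)=o(1)$ by \eqref{pt1}, it remains to bound $(1-\Pi_N)\xi$.

The ratio $2h(\vr)/|p(\vr)-p(1)|$ is bounded, and is at most $|\vr-1|+c(\vr-1)^2$ on $[0,2]$. Choose a non-decreasing $\chi\in C^1$, constant on $[3,\infty)$ and equal to $(\vr-1)(1+C|\vr-1|)$ on $[0,2]$. For large $C$,
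\begin{equation}\label{chi}
\chi(\vr)(p(\vr)-p(1))\ge2h(\vr).
\end{equation}
Both $\chi(\vr)$ and $\chi_1(\vr)$ are bounded and at most $c\ep|\xi|$ in modulus. So they are $o(1)$ in every $L^r$, $r<\infty$.

Put $\psi=\nabla\Delta^{-1}(1-\Pi_N)\chi(\vr)$. Then $\psi=o(1)$ in every $W^{1,r}$. By \eqref{ren},
\[
\partial_t\psi+(1-\Pi_N)\vP^\perp\vu=-(1-\Pi_N)\big[\vP^\perp(\chi\vu)+\nabla\Delta^{-1}(\chi_1\Div\vu)\big]=o(1)\quad\text{in }L^2_tL^q.
\]
Here we used that $\chi_1\Div\vu=o(1)$ in $L^2_tL^r$ for all $r<2$, and Sobolev's embedding.

We test \eqref{eq2} with $\psi$. To do so, apply It\^o's product rule to $\la\vm,J_n\psi\ra$ and let $n\to\infty$. The pressure term converges because $p(\vr)\in L^1$ and $\Div J_n\psi$ converges boundedly in measure. The other terms converge by the bounds above, noting that $\vm\otimes\vu=O(1)$ in $L^2_tL^r$ for some $r>1$. The boundary, convective, viscous and stochastic terms are $o(1)$. Therefore
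\[
\frac1{\ep^2}\int_0^T\!\!\int(p(\vr)-p(1))(1-\Pi_N)\chi(\vr)=\int_0^T\|(1-\Pi_N)\vP^\perp\vu\|^2\dd t+o(1).
\]
Both $(p(\vr)-p(1))/\ep$ and $\chi(\vr)/\ep$ differ from $\xi$ by at most $c\ep\xi^2$. By \eqref{chi}, the left side is thus at least $\int_0^T(\|\xi\|^2-\|\Pi_N\xi\|^2)\dd t+o(1)$. This is the required bound.
\end{proof}

\subsection{Proof of Theorem \ref{thREI}}

\noindent\textbf{Step 1: Reduction to elementary processes.}
Call $Z$ elementary if:
\begin{itemize}
\item $Z(0)$ is a bounded continuous function of $V_0$;
\item $f_k(t,g)=\sum_jf_{kj}(t)\varphi_j(g)$, with finitely many non-zero $f_{kj}$;
\item $a$ and $f_{kj}$ are constant on the intervals $(t_i,t_{i+1}]$ of a finite partition, and their values there are bounded continuous functions of $V_0$ and finitely many $\beta_{k'j'}(s)$, $s\le t_i$.
\end{itemize}
By the usual approximation of It\^o integrands, every test process is a limit of elementary ones in the same $E_n$, with $Z$, $I_Z$ and $\Lambda_Z$ converging uniformly in probability. Inequality \eqref{REI} passes to such limits: apply it with $y'<y$, use the portmanteau theorem, and let $y'\uparrow y$. So assume that $Z$ is elementary.

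Replace $(V_0,\beta)$ by $(\Xi(0),\beta^\ep)$ in the formulas defining $Z,a,f$. We obtain processes $Z_\ep,a_\ep,f_\ep$ that are adapted to the filtration of the $\ep$-th solution and satisfy
\[
\mathrm dZ_\ep=a_\ep\dd t+\sum_kf_{\ep,k}(t,g_\ep(t))\dd W_k.
\]
They are continuous functions of $(\Xi(0),\beta^\ep)$. By \eqref{coup}, they differ from $Z,a,f$ by $o(1)$. It suffices to estimate the relative energy with respect to $Z_\ep$, and we drop the index from these processes too. Fix $N\ge2n$ and put
\[
Y=(s,\vz)=g_\ep Z,\qquad\cE=\tfrac12\|\Xi-Y\|^2,\qquad D=\Pi_NV_\ep-Z.
\]
Since $g_\ep D=\Pi_N(X-Y)$, \eqref{pt1} gives
\begin{equation}\label{D}
\|D\|^2\le2\cE+o(1).
\end{equation}

\noindent\textbf{Step 2: It\^o's formula.}
By \eqref{pt1}, $\cE=\frac12\|\Xi\|^2-\la V_\ep,Z\ra+\frac12\|Z\|^2+o(1)$. Use \eqref{EI} for the first term, and \eqref{filt} with the finite-dimensional It\^o formula for the other two. For a continuous local martingale $M$,
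\[
\cE(t)\le\cE(0)+M(t)+\int_0^t\Big(-\int(\Fl(\Xi,\Xi)+r_\ep\mathbb I):\nabla\vz\dd x+\mathcal V-\la a,D\ra+\mathcal J\Big)+o(1).
\]
Here $\mathcal V=-\int\St_\ep(\nabla\vu):\nabla(\vu-\vz)\dd x$ and, with $f_k=f_k(t,g_\ep(t))$,
\[
\mathcal J=\frac12\sum_k\Big\|\Big(0,\frac{\vG_k(\vr,\vm)}{\sqrt\vr}\Big)-g_\ep f_k\Big\|^2+\sum_k\int(1-\sqrt\vr)\frac{\vG_k(\vr,\vm)}{\sqrt\vr}\cdot(g_\ep f_k)^\flat\dd x.
\]
The last sum is $o(1)$. By \eqref{pt3} and Lemma \ref{aver}, applied on each interval of the partition,
\[
\mathcal J\preceq c\cE+\sum_k\|f_k-\Gamma_k(g_\ep,Z)\|^2\simeq c\cE+\mathcal N,\qquad\mathcal N=\sum_k\int_K\|f_k(t,g)-\Gamma_k(g,Z)\|^2\dd g.
\]

\noindent\textbf{Step 3: The flux.}
Write $\Fl(\Xi,\Xi)=\Fl(\Xi-Y,\Xi-Y)+\Fl(2\Xi-Y,Y)$. In the second term we may replace $\Xi$ by $X$, by \eqref{pt1}. We may then replace $X$ by $\Pi_NX=g_\ep(D+Z)$, because it is integrated against a polynomial of degree $2n$. Lemma \ref{aver} and \eqref{cyc} give
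\[
-\int\Fl(2\Xi-Y,Y):\nabla\vz\simeq-b(2D+Z,Z,Z)=\la\cB(Z),D\ra.
\]
With $\mathcal Q=-\int(\Fl(\Xi-Y,\Xi-Y)+r_\ep\mathbb I):\nabla\vz\dd x$, we arrive at
\begin{equation}\label{main}
\cE(t)\le\cE(0)+M(t)+\int_0^t\big(\mathcal Q+\mathcal V-\la\bar AZ,D\ra-\la R,D\ra+c\cE+\mathcal N\big)+o(1).
\end{equation}

\noindent\textbf{Step 4: The case $\mu=0$.}
By \eqref{pt2}, $\mathcal Q\preceq c\|\nabla Y\|_{L^\infty}\cE$. Since the viscous form is symmetric and non-negative,
\[
\mathcal V\le-\int\St_\ep(\nabla\vz):\nabla(\vu-\vz)\simeq-\eta\int\Div\vz\,\Div(\vu-\vz).
\]
The last step uses \eqref{unif}: a part of the stress whose coefficient tends to zero contributes the square root of that coefficient times $O(1)$.

If $\eta>0$, we claim that $\vu$ may be replaced by $\vm$ here. Take $\chi\in C^1_c(0,\infty)$ equal to $\vr-1$ near $1$, and put $\chi_2=\vr-1-\chi$. By \eqref{eq1} and \eqref{ren},
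\[
\Div(\vu-\vm)=\partial_t\chi_2(\vr)-\Div(\chi(\vr)\vu)-\chi_1(\vr)\Div\vu.
\]
We have $|\chi_2|\le c\ep^2\xi^2$, $|\chi\vu|\le c\ep|\Xi|^2$ and $|\chi_1|\le c\ep|\xi|$, and $\Div\vu=O(1)$ in $L^2_tL^2$. Test with $\Div\vz$, whose drift is $\ep^{-1}O(1)$ and whose diffusion coefficient is $O(1)$. It\^o's product rule gives $\int\Div\vz\,\Div(\vu-\vm)\simeq0$, as claimed.

Thus, for any $\eta\ge0$, Lemma \ref{aver} gives $\mathcal V\preceq\la Ag_\ep Z,g_\ep D\ra\simeq\la\bar AZ,D\ra$. Finally, $|\la R,D\ra|\le\|R\|(1+\|D\|^2)$. By \eqref{D} and \eqref{main},
\begin{equation}\label{fin}
\cE(t)\le I_\ep(t)+\int_0^t\cE\dd\Lambda_\ep+M(t),
\end{equation}
where $I_\ep=I_Z+o(1)$ and $\Lambda_\ep=c\int_0^t(1+\|\nabla Y\|_{L^\infty}+\|R\|)$. By Lemma \ref{aver}, $\Lambda_\ep=\Lambda_Z+o(1)$. Lemma \ref{gron} now gives \eqref{REI}.

\medskip
\noindent\textbf{Step 5: The case $\mu>0$.}
Here $\Xi-Y=g_\ep D+\Theta_N$. Use \eqref{pt2} with $\Pi_NX^0$ in place of $s$, and then Lemma \ref{aver}. This gives
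\[
\mathcal Q\preceq-b(D,D,Z)+c\|\nabla\vz\|_{L^\infty}\big(\|\Theta_N\|^2+\|\Theta_N\|\|D\|\big).
\]
By Lemma \ref{high} and \eqref{D}, the time integral of the last term is at most $N^{-1}O(1)+o(1)$, with $O(1)$ independent of $N$. Orthogonality of Fourier modes and Lemma \ref{high} yield
\[
\mathcal V\le-\int\St_\ep(\nabla\Pi_N\vu):\nabla(\Pi_N\vu-\vz)\simeq\la Ag_\ep(D+Z),g_\ep D\ra\simeq\la\bar AD,D\ra+\la\bar AZ,D\ra.
\]
Insert these bounds in \eqref{main} and use \eqref{best} and \eqref{D}. We obtain \eqref{fin} with $I_\ep=I_Z+N^{-1}O(1)+o(1)$ and $\Lambda_\ep=\Lambda_{Z_\ep}=\Lambda_Z+o(1)$. Apply Lemma \ref{gron}, let $\ep\to0$, and then let $N\to\infty$. \qed

\section{Uniqueness and existence for the averaged system}

\begin{Lemma}\label{moll}
Let $(V,\ft)$ be a regular solution and $R_n=J_n\cB(V)-\cB(J_nV)$. Then $[J_nV]\le[V]$ and $\int_0^\ft|R_n|_*\dd t\to0$ a.s.
\end{Lemma}

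\begin{proof}
The first claim holds because $J_n$ is convolution with a probability density and commutes with $K$. Let $\mu=0$. Then
\[
\cB(V)=-\int_Kg^{-1}\big(0,\Div\Fl(gV,gV)\big)\dd g,\qquad\|\cB(V)\|\le c[V]\|V\|.
\]
If $gV$ is Lipschitz, then $J_ngV\to gV$ in $L^2$ and $\nabla J_ngV\to\nabla gV$ boundedly in measure. Dominated convergence in $x$, $g$ and $t$ gives $\cB(J_nV)\to\cB(V)$ in $L^1(0,\ft;\cH)$.

Let $\mu>0$. By interpolation, $V\in L^4(0,\ft;H^{d/4})$. As $H^{d/4}\subset L^4$, the map $\cB$ is a bounded quadratic map from this space to $L^2(0,\ft;H^{-1})$. So $\cB(J_nV)\to\cB(V)$ there. In both cases $J_n\cB(V)\to\cB(V)$ in the same space.
\end{proof}

\subsection{Proof of Proposition \ref{prex}}

\noindent\textbf{Step 1: Uniqueness.}
Let $V,V'$ be regular solutions with residuals $R_n,R_n'$, and put $D_n=J_n(V-V')$. Up to $\ft\wedge\ft'$, It\^o's formula, \eqref{mono} and \eqref{best} give
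\[
\|D_n(t)\|^2\le c\int_0^t\Big((1+[V']+|R_n-R_n'|_*)\|D_n\|^2+|R_n-R_n'|_*+\|(1-J_n)(V-V')\|^2\Big)+M_n(t),
\]
with a continuous local martingale $M_n$. Apply Lemmas \ref{gron} and \ref{moll}, and let $n\to\infty$, $\delta\to0$ and $\lambda\to\infty$ in this order. This gives $V=V'$.

\medskip
\noindent\textbf{Step 2: Galerkin approximations.}
Splitting the probability space into $\mathfrak G_0$-measurable sets, we may assume $\|V_0\|_{H^s}\le\ell-1$ for a constant $\ell$. In the rest of this proof $c$ may depend on $\ell$. Let $Y_N\in E_N$ solve \eqref{AV} with the datum and the right side projected by $\Pi_N$. It exists globally, since $\la\cB(Y)+\bar AY,Y\ra\le0$. Let $\tau_N$ be the first time that $\|Y_N\|_{H^s}\ge\ell$, capped at $T$.

For $Y\in E_N$ and $|\alpha|\le s$, expand $\la\partial^\alpha\cB(Y),\partial^\alpha Y\ra$ by the Leibniz rule. By \eqref{cyc}, the two extreme terms add up to $-b(\partial^\alpha Y,\partial^\alpha Y,Y)$. In each other term, integrate by parts in $x$. This leaves $\partial^\alpha gY$ paired with products of two derivatives of $\nabla gY$, of total order at most $s-1$. Moser's product estimate gives
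\[
|\la\partial^\alpha\cB(Y),\partial^\alpha Y\ra|\le c\|Y\|_{H^s}^3.
\]
By \eqref{Gs} and the composition estimate in $H^s$, we have $\sum_k\|\Gamma_k(g,Y)\|^2_{H^s}\le c$ if $\|Y\|_{H^s}\le\ell$. So, up to time $t\wedge\tau_N$, the increment of $\|Y_N\|_{H^s}^2$ is at most $ct$ plus a martingale with bracket at most $ct$. On $\{\tau_N<t\}$ this increment is at least $1$. Doob's inequality gives $\p(\tau_N<t)\le ct$ for $t\le T$.

On $[0,\tau_N]$ we have $[Y_N]\le c$ and
\[
\|(1-\Pi_N)\cB(Y_N)\|^2+\sum_k\|(1-\Pi_N)\Gamma_k(g,Y_N)\|^2+\|(1-\Pi_N)V_0\|^2\le cN^{2-2s}.
\]
Apply It\^o's formula to $\|Y_{N'}-Y_N\|^2$, and use \eqref{mono}, \eqref{best} with $Z=Y_N$, and the Burkholder and Gronwall inequalities. This gives
\begin{equation}\label{cauchy}
\mathbb E\sup_{t\le\tau_N}\|Y_{N'}-Y_N\|^2\le cN^{2-2s}\qquad\text{for all }N'\ge N.
\end{equation}

\noindent\textbf{Step 3: The limit.}
Put $\ft=\limsup_N\tau_N$. By Fatou's lemma $\p(\ft<t)\le ct$, so $\ft>0$ a.s. For $N',N''\ge N_1\ge N_0$, \eqref{cauchy} gives
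\[
\p\Big(\ft>t,\ \sup_{[0,t]}\|Y_{N'}-Y_{N''}\|>\delta\Big)\le\p\Big(\ft>t,\ \max_{N_0\le N\le N_1}\tau_N\le t\Big)+\frac c{\delta^2}\sum_{N\ge N_0}N^{2-2s}.
\]
Let $N_1\to\infty$ and then $N_0\to\infty$. We see that $Y_N$ converges in probability in $C([0,t];\cH)$ on $\{\ft>t\}$. The limit $V$ solves \eqref{AV} on $[0,\ft)$.

By \eqref{cauchy}, Fatou's lemma and summability, $\sup_{t<\ft\wedge\tau_N}\|V-Y_N\|\to0$ a.s. For $t<\ft$ we have $\tau_N>t$ infinitely often, so $\|V(t)\|_{H^s}\le\ell$. The coefficients of \eqref{AV} are therefore bounded in $\cH$ along $V$. Hence $V$ extends continuously to $[0,\ft]$ and is regular. \qed

\section{Incompressible--inviscid limit}

\subsection{Proof of Theorem \ref{thlim}}

\noindent\textbf{Part (a).}
Apply Theorem \ref{thREI} with $Z=J_nV$ and $\tau=\ft$. On $[0,\ft)$ we have $R=R_n$ and $f_k=J_n\Gamma_k(g,V)$. By Lemma \ref{moll} and dominated convergence, almost surely,
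\[
I_Z(\ft)\to0,\qquad\limsup_n\Lambda_Z(\ft)\le c\int_0^\ft(1+[V])\dd t,\qquad\sup_t\|Z-V\|\to0.
\]
Since $\cE_\ep(t|V)\le2\cE_\ep(t|Z)+\|Z-V\|^2$, letting $n\to\infty$ gives
\[
\limsup_{\ep\to0}\p\Big(\sup_{t\le\ft}\cE_\ep(t|V)>3y\Big)\le\frac{\delta e^\lambda}y+\p\Big(c\int_0^\ft(1+[V])\dd t\ge\lambda\Big).
\]
Let $\delta\to0$ and then $\lambda\to\infty$.

\medskip
\noindent\textbf{Part (b).}
Tightness was shown after \eqref{filt}. Let $(V,\beta)$ be a limit in law. We have $\|\Pi_NV_\ep\|\le\|\Xi\|+o(1)$. By Lemmas \ref{aver} and \ref{high},
\[
\|\nabla\Pi_NV_\ep\|^2\le-c\la\bar A\Pi_NV_\ep,\Pi_NV_\ep\ra\simeq c\int\St(\nabla\Pi_N\vu):\nabla\Pi_N\vu\le c\|\vu\|^2_{H^1}.
\]
The bounds are uniform in $N$, so $V\in L^\infty_t\cH\cap L^2_tH^1$ a.s.

Fix $\Phi\in E_n$, and let $M_\ep$ be the martingale part of \eqref{filt}. Write $\Xi=g_\ep\Pi_NV_\ep+\Theta_N$, and note that
\[
\|\vG_k(\vr,\vm)-\vG_k(1,\Pi_N\vm)\|_{L^1}\le\alpha_k(\|\Theta_N\|+o(1)).
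\]
By \eqref{pt2} and Lemmas \ref{aver} and \ref{high}, the following hold up to errors $N^{-1}O(1)+o(1)$, with $V^N_\ep=\Pi_NV_\ep$:
\begin{gather*}
M_\ep(t)=\la V_\ep(t)-V_\ep(0),\Phi\ra-\int_0^t\la\cB(V_\ep^N)+\bar AV^N_\ep,\Phi\ra,\\
\la\!\la M_\ep\ra\!\ra_t=\sum_k\int_0^t\!\!\int_K\la\Gamma_k(g,V_\ep^N),\Phi\ra^2\dd g,\qquad
\la\!\la M_\ep,\beta^\ep_{kj}\ra\!\ra_t=\int_0^t\!\!\int_K\la\Gamma_k(g,V_\ep^N),\Phi\ra\varphi_j\dd g.
\end{gather*}
Let $\ep\to0$ and then $N\to\infty$. These processes converge in law, jointly with $(V_\ep,\beta^\ep)$, to the same expressions in $V$.

If continuous local martingales converge in law jointly with other continuous adapted processes, their limits are local martingales for the filtration generated by all the limits \cite[Chapter IX, \S1]{JS}. Apply this to $M_\ep$ and $\beta^\ep$, and to their products minus brackets. It follows that $\beta$ is a family of independent Brownian motions for the filtration of $(V,\beta)$, and that the limit $M$ of $M_\ep$ is a local martingale with the brackets displayed above. By Parseval's identity,
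\[
M-\sum_k\int_0^\cdot\!\!\int_K\la\Gamma_k(g,V),\Phi\ra\,\cW_k(\mathrm dg,\mathrm dt)
\]
has zero bracket. This is \eqref{AV}.

\medskip
\noindent\textbf{Part (c).}
We use the following case of \cite[Theorem 1.1]{LR}. Suppose the diffusion is Lipschitz from $\cH$ to the Hilbert--Schmidt operators, and the drift $\mathcal A:H^1\to H^{-1}$ is continuous and satisfies
\begin{gather*}
\la\mathcal AV,V\ra\le-c^{-1}\|V\|_{H^1}^2+c\|V\|^2,\qquad\|\mathcal AV\|_{H^{-1}}\le c\|V\|_{H^1}(1+\|V\|),\\
\la\mathcal AV-\mathcal AV',V-V'\ra\le c(1+\|V'\|_{H^1}^2)\|V-V'\|^2.
\end{gather*}
Then for bounded data there is a unique adapted solution in $C([0,T];\cH)\cap L^2(0,T;H^1)$.

For $d=2$ and $\mu>0$, the drift $\mathcal A=\cB+\bar A$ meets these conditions by Ladyzhenskaya's inequality and \eqref{cyc}--\eqref{mono}, which extend to $H^1$ by density. Unbounded data are handled by splitting into $\mathfrak G_0$-measurable sets. The solution is regular because $[V]=\|V\|_{H^1}^2$. \qed

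\subsection{Proof of Theorem \ref{thrig}}\label{srig}

\noindent\textbf{Step 1: Derivation of \eqref{veq}.}
Test \eqref{AV} with $\Phi=(0,\phi)$, where $\Div\phi=0$, so that $g\Phi=\Phi$. Write $gw=(s,\nabla\psi)$; then $(gV)^\flat=\vv+\nabla\psi$. The Haar mean of $\nabla\psi$ is zero, so the mixed terms in $b(V,V,\Phi)$ vanish. As in \cite{LM2}, along the acoustic flow
\[
\int\nabla\psi\otimes\nabla\psi:\nabla\phi=-\int\Delta\psi\,\nabla\psi\cdot\phi=\partial_\theta\int s\nabla\psi\cdot\phi.
\]
This has mean zero by \eqref{zero}, first for polynomial $V$ and then by continuity in $\cH$. Hence $b(V,V,\Phi)=\int\vv\otimes\vv:\nabla\phi$, which gives \eqref{veq}.

Since $\vP(gw)^\flat=0$, (iii) implies (ii). Clearly (ii) implies (i).

\medskip
\noindent\textbf{Step 2: A necessary condition.}
Let $V_0=(0,\vv_0)$, and suppose $\vv$ solves \eqref{E} up to a positive stopping time. By Proposition \ref{prex}, after shortening this time $V$ is bounded in $H^4$ and is a continuous semimartingale in $H^2\subset L^\infty$. Subtract \eqref{E} from \eqref{veq} and compute the bracket. For all $j$, $g$ and smooth solenoidal $\phi$, the functional
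\[
\Psi(V)=\int\big(\vG_j(1,\vv+(gw)^\flat)-\vG_j(1,\vv)\big)\cdot\phi\dd x
\]
vanishes along the solution. It is $C^2$ on $H^2$. By It\^o's formula, $\Psi'(V(t))\Gamma_k(g',V(t))=0$ for all $k$ and a.a.\ $(t,g')$. By continuity this holds at $t=0$ with $g'$ the identity.

Put $\mathbb A_j=\nabla_\vm\vG_j(1,\vv_0)$ and take $g=e^{\theta L}$. We obtain
\[
\int\mathbb A_j\cos(\theta\sqrt{-\Delta})\,\vP^\perp\vG_k(1,\vv_0)\cdot\phi\dd x=0.
\]
Two derivatives in $\theta$ at $\theta=0$ give
\begin{equation}\label{nec}
\vP\big[\mathbb A_j\nabla\Div\big(\vG_k(1,\vv_0)\big)\big]=0\qquad\text{for all }j,k.
\end{equation}

\noindent\textbf{Step 3: (i) implies (iii).}
Under (i), \eqref{nec} holds for every smooth solenoidal $\vv_0$. Take $j=k$, fix $x_0$ and $\vm_0$, and put $\mathbb A=\nabla_\vm\vG_k(x_0,1,\vm_0)$. For $\omega\in\mathbb Z^d$ and $\mathbf a\perp\omega$, choose
\[
\vv_0=\vm_0+N^{-3}\mathbf a\sin(N\omega\cdot(x-x_0)).
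\]
The curl of the bracket in \eqref{nec} vanishes at $x_0$. This curl is affine in the third derivatives of $\vv_0$, with coefficients continuous in the lower ones. Subtract the same identity for the constant field $\vm_0$, and let $N\to\infty$. What remains is
\[
(\omega\wedge\mathbb A\omega)\,(\omega\cdot\mathbb A\mathbf a)=0.
\]
As $\mathbf a\perp\omega$ is arbitrary, the polynomial $|\omega\wedge\mathbb A\omega|^2|\omega\wedge\mathbb A^t\omega|^2$ vanishes on $\mathbb Z^d$. So one of its factors vanishes identically. Then every vector is an eigenvector of $\mathbb A$, or every vector is an eigenvector of $\mathbb A^t$. In either case $\mathbb A$ is scalar.

Thus $\nabla_\vm\vG_k(x,1,\vm)=\kappa(x,\vm)\mathbb I$. For $i\ne l$ we have $\partial_{m_l}\kappa=\partial_{m_i}\partial_{m_l}G_k^i=0$. Hence $\vG_k(x,1,\vm)=\mathbf F_k(x)+\kappa(x)\vm$. Subtracting \eqref{nec} for $\vv_0=0$, we get $\vP[\kappa\nabla(\vv_0\cdot\nabla\kappa)]=0$. Pairing with $\vv_0$ gives $\int(\vv_0\cdot\nabla\kappa)^2=0$. Taking $\vv_0$ constant shows that $\kappa$ is constant.

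\medskip
\noindent\textbf{Step 4: Absence of acoustic waves.}
If $w=0$ for all well-prepared data, then (i) holds, hence (iii). The martingale part of $w$ vanishes as well, so $\vP^\perp\vG_k(1,\vv_0)=0$. This means $\Div\mathbf F_k=0$.

Conversely, assume (iii) with $\Div\mathbf F_k=0$. The Haar mean of $g^{-1}$ is the projection onto $\ker L$, so
\[
\cB((0,\vv))=(0,-\vP\Div(\vv\otimes\vv)),\qquad\Gamma_k(g,(0,\vv))=(0,\mathbf F_k+\kappa_k\vv).
\]
Since $\vv$ solves \eqref{E}, the process $(0,\vv)$ is a regular solution of \eqref{AV}. For well-prepared data it equals $V$, by uniqueness. \qed

\begin{Remark}
The failure occurs already for linear noise, and already in law. Take
\[
\vG_1=\vr\sin x_1\,\mathbf e_1,\qquad\vG_2=m_1\mathbf e_2,\qquad\vG_k=0\ (k\ge3),\qquad\vr_\ep(0)=1,\quad\vm_\ep(0)=0.
\]
System \eqref{E} has the solution $\vv=0$. But \eqref{nec} fails for $j=2$, $k=1$, because the bracket there is the non-zero solenoidal field $-\sin x_1\,\mathbf e_2$. By Step 2, the true limit $\vv$ of $\vP(\sqrt{\vr_\ep}\vu_\ep)$ is not the zero process on any initial interval. The first noise creates sound, and the second converts it into incompressible motion.
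\end{Remark}

\end{document}
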